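\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\P{\mathbb P}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\A{\mathbb A}
\def\M{\overline{\mathcal M}}\def\cO{\mathcal O}\def\cC{\mathcal C}\def\cS{\mathcal S}
\def\pt{\mathrm{pt}}\def\ev{\mathrm{ev}}\def\vir{\mathrm{vir}}\def\wt{\widetilde}
\def\lra{\longrightarrow}

\begin{document}
\title{Gromov--Witten Invariants of Homogeneous Fibrations\\ and the Symplectic Invariance of Rational Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koll\'ar conjectured that rational connectedness of a smooth projective variety depends only on its symplectic deformation class. We prove in every dimension that if the fibers of the maximal rationally connected fibration of a variety are isomorphic to $\P^k$, then the same holds for every symplectically deformation equivalent variety. In particular, having a rational quotient of codimension one is a symplectic property. The main step is a Gromov--Witten version of the Graber--Harris--Starr theorem for fibrations with rational homogeneous general fiber and arbitrary singular fibers. It also yields Koll\'ar's conjecture for such fibrations over a rational homogeneous base, and for those with second Betti number two. The general conjecture is not settled here.
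\end{abstract}
\tableofcontents

\section{Introduction}

Gromov--Witten (or \textbf{GW}) theory turns counts of algebraic curves into invariants of symplectic manifolds. Relative GW theory \cite{LR,Li} does this for curves with prescribed tangency to a smooth divisor, and Farajzadeh-Tehrani \cite{FT} built the compactification needed for normal crossings symplectic divisors. One reason to want such theories is to find out how much of the birational geometry of a variety is determined by its symplectic structure. This paper studies that question for the rational quotient. Only the relative theory of smooth divisors is needed, and we do not address the virtual class problem posed in \cite{FT}.

We first fix notation and recall the known results. The new statements are in Section~\ref{main_ss}.

\subsection{Stable maps and point invariants}

Varieties are irreducible and defined over $\mathbb C$. Cohomology has rational coefficients, and curve classes are taken modulo torsion. For a smooth projective variety $X$, we write
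$$
\big\langle\tau_{a_1}(\gamma_1),\ldots,\tau_{a_l}(\gamma_l)\big\rangle^X_\beta
=\int_{[\M_{0,l}(X,\beta)]^{\vir}}\prod_i\psi_i^{a_i}\,\ev_i^*\gamma_i
$$
for the genus $0$ descendant invariants, and we omit $\tau_0$. A \textbf{point invariant} is one in which some $\gamma_i$ is the class $\pt$ of a point.

Two smooth projective varieties are \textbf{symplectically deformation equivalent} if, under some diffeomorphism, a K\"ahler form on one is joined to a K\"ahler form on the other by a path of symplectic forms. Such varieties have the same genus $0$ invariants. For primary invariants, this follows from the agreement of the algebraic and symplectic definitions \cite{LT,S}. The primary invariants determine the descendants \cite{KM}.

\subsection{Rational quotients and Koll\'ar's conjecture}

A \textbf{fibration} of $X$ will mean a proper surjective morphism $X^\circ\to B^\circ$ with connected fibers, defined on a dense open subset of $X$. The \textbf{maximal rationally connected} (or \textbf{MRC}) fibration is the one whose general fibers are rationally connected and whose base, the \textbf{rational quotient}, is not uniruled. It is unique up to birational equivalence, and every rational curve meeting a very general fiber lies in that fiber; see \cite[IV.5]{K1} and \cite{GHS}.

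Koll\'ar \cite{K2} and Ruan \cite{R} showed that uniruledness is invariant under symplectic deformation, and Koll\'ar conjectured the same for rational connectedness. The natural strengthening is:

\medskip\noindent
$(\star)$ \textit{symplectically deformation equivalent smooth projective varieties have rational quotients of the same dimension.}
\medskip

Koll\'ar's conjecture was proved for threefolds by Voisin \cite{V}, under extra hypotheses, and by Tian \cite{T1} in general. Tian \cite{T2} also treated Fano fourfolds of pseudo-index at least $2$ and fourfolds with $b_2=2$. Tausik \cite{Ta} recently proved it for toric varieties.

The central difficulty is the following. If $X\to B$ has rationally connected fibers, then a general rational curve in a covering family of $B$ lifts to $X$ by \cite{GHS}. But the moduli space of lifts also contains obstructed curves, whose virtual contributions could cancel those of the unobstructed ones. The argument of Koll\'ar and Ruan does not exclude this, because a lift of least degree through a general point is often reducible.

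\subsection{The main results}\label{main_ss}

\begin{theorem}\label{MRC_th}
Let $X$ and $Y$ be symplectically deformation equivalent smooth projective varieties of any dimension, and let $k\geq1$. If the general MRC fiber of $Y$ is isomorphic to $\P^k$, then so is the general MRC fiber of $X$. In particular, $(\star)$ holds whenever one of the two rational quotients has dimension $\dim X-1$.
\end{theorem}

Nothing is assumed about the Picard number, the singular fibers, or the indeterminacy of the MRC fibration. The case of threefolds with $k=1$ is the content of \cite{V,T1}. Our proof of it uses neither classification nor the minimal model program.

The next theorem rules out the cancellation described above. A curve class on a uniruled variety is \textbf{minimal} if, for some ample class, it is the class of a rational curve of least degree through a very general point.

\begin{theorem}\label{GHS_th}
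Let $\pi\colon X\to B$ be a surjective morphism of smooth projective varieties whose general fiber is a rational homogeneous variety of positive dimension.
\begin{enumerate}
\item[$(1)$] If $B$ is uniruled and $b$ is a minimal class on $B$, then $X$ has a positive point invariant in a class $\beta$ with $\pi_*\beta=b$.
\item[$(2)$] If $B$ is rational homogeneous of positive dimension, then $X$ has a positive invariant of the form $\langle\pt,\pt,\gamma_1,\ldots,\gamma_l\rangle_\beta$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{RC_cr}
Let $X$ be a smooth projective rationally connected variety, and let $\pi\colon X\to B$ be a surjective morphism to a normal projective variety with $0<\dim B<\dim X$ and rational homogeneous general fiber. Assume that $B$ is rational homogeneous or that $b_2(X)=2$. Then every smooth projective variety symplectically deformation equivalent to $X$ is rationally connected.
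\end{corollary}

For instance, the corollary covers every smooth conic or quadric bundle over $\P^m$, with discriminant of any degree. In general these varieties are neither Fano nor toric.

\begin{remark}
We fall short of $(\star)$, and of Koll\'ar's conjecture, in general. Suppose $Y$ is equivalent to a rationally connected $n$-fold but is not rationally connected. Then $Y$ is uniruled and $b_1(Y)=0$, so its MRC fibers have dimension between $1$ and $n-2$. Theorem~\ref{MRC_th} shows that they are not projective spaces, and in particular not curves. For $n=4$, this leaves fibrations by rational surfaces other than $\P^2$.
\end{remark}

\subsection{Outline}

The overall plan is to resolve the fibration and then lift a minimal curve from the base. It is due to Voisin and Tian, who carried it out for conic bundle threefolds. Section~\ref{prelim_s} collects facts on curves through a very general point.

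In Section~\ref{sections_s}, we prove Theorem~\ref{GHS_th}. The key step perturbs the complex structure of a fibration over $\P^1$ by holomorphic vector fields of the fiber. This is an integrable version of the familiar perturbation by a Hamiltonian connection \cite[Ch.~8]{MS}. It makes every section unobstructed, and integrability keeps all signs positive.

In Section~\ref{blowup_s}, we show that blowups away from a general fiber create no new point invariants. The argument adapts the triangular correspondence between absolute and relative invariants of \cite{MP,HLR}. Section~\ref{proofs_s} completes the proofs.

\section{Curves through a very general point}\label{prelim_s}

Every rational curve through a very general point is free \cite[II.3.11]{K1}. For $x\in X$ and a class $\beta$, let $M_x\subset\M_{0,1}(X,\beta)$ be the fiber of the evaluation map over $x$.

\begin{lemma}\label{minimal_lm}
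Let $\beta$ be a minimal class on $X$, let $x$ be very general, and put $k=c_1(X)\cdot\beta-1$.
\begin{enumerate}
\item[$(1)$] $M_x$ is smooth and projective of dimension $k-1$. Its points are maps from $\P^1$ that are birational onto their images, and the general point of each component is an immersion.
\item[$(2)$] $\langle\tau_{k-1}(\pt)\rangle_\beta>0$.
\item[$(3)$] If $\langle\tau_{k-1}(\pt)\rangle_\beta=1$, then $X$ has a fibration with fibers $\P^k$, and $M_x$ is the space of lines through $x$ in the fiber of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A reducible or multiply covered element of $M_x$ would give a rational curve of smaller degree through $x$. So every element is irreducible and free, and $M_x$ is smooth of the expected dimension. General minimal curves are immersed by \cite[IV.2.9]{K1}. This proves (1).

By Kebekus \cite[Thms~3.3, 3.4]{Ke}, every element of $M_x$ is immersed at the marked point, and the tangent direction there defines a finite morphism $t\colon M_x\to\P(T_xX)$. The differential at the marked point identifies $t^*\cO(1)$ with the cotangent line bundle. Hence $\langle\tau_{k-1}(\pt)\rangle_\beta$ is the degree of the effective cycle $t_*[M_x]$, which proves (2).

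If this degree is $1$, then $M_x$ is irreducible and $t$ maps it isomorphically onto a linear subspace $\P^{k-1}$. Araujo's theorem \cite[Thm~1.1]{A} states that if the tangent directions of a minimal dominating family at a general point form a linear $\P^{k-1}$, then a dense open subset of $X$ is a $\P^k$-bundle, and the members of the family meeting this subset are lines in the fibers. This gives (3).
\end{proof}

We will cut moduli spaces down by incidence conditions. Let $H$ be very ample, and let $M$ be a proper family of stable maps of pure dimension $e$. Write $p\colon\cC\to M$ and $u\colon\cC\to X$ for the universal curve and the universal map. Adding a marked point with insertion $H^2$ amounts to multiplying by the divisor class $\mathcal H=p_*u^*H^2$.

\begin{lemma}\label{incidence_lm}
If $M\neq\emptyset$ and the map sending a stable map to its image cycle is generically finite on $M$, then $\int_M\mathcal H^e>0$.
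\end{lemma}

\begin{proof}
The cycles meeting a fixed linear subspace of codimension $2$ form a hyperplane section of the Chow variety. Thus $\mathcal H$ is the pullback of an ample class by a generically finite map.
\end{proof}

The hypothesis holds if the general members of $M$ are maps from $\P^1$, birational onto their images, whose marked points map to prescribed points.

\section{Sections of homogeneous fibrations}\label{sections_s}

We first treat fibrations over $\P^1$, and then reduce Theorem~\ref{GHS_th} to that case.

\subsection{Fibrations over the projective line}

Let $S$ be a smooth projective variety, and let $q\colon S\to\P^1$ be a surjective morphism whose general fiber is a rational homogeneous variety $F$ of dimension $k\geq1$. Since $H^1(F,T_F)=0$, all but finitely many fibers are isomorphic to $F$. We call the remaining fibers \textbf{special}. A class $\sigma\in H_2(S,\Z)$ is a \textbf{section class} if $q_*\sigma=[\P^1]$.

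Fix an ample class $A$ on $S$ and an integer $m\geq1$. For a section class $\sigma$, put
$$
e(\sigma)=c_1(S)\cdot\sigma+k-2-mk,\qquad
N_\sigma=\big\langle\underbrace{\pt,\ldots,\pt}_{m},\underbrace{A^2,\ldots,A^2}_{e(\sigma)}\big\rangle^S_\sigma ,
$$
with $N_\sigma=0$ if $e(\sigma)<0$.

\begin{proposition}\label{sections_pr}
There is an integer $\mu$ such that
\begin{enumerate}
\item[$(a)$] $N_\sigma=0$ if $A\cdot\sigma<\mu$;
\item[$(b)$] $N_\sigma\geq0$ if $A\cdot\sigma=\mu$;
\item[$(c)$] $N_\sigma>0$ for at least one $\sigma$ with $A\cdot\sigma=\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: an integrable perturbation.}
Choose a disk $\Delta\subset\P^1$ with coordinate $t$ and a holomorphic trivialization $q^{-1}(\Delta)\cong\Delta\times F$. Let $G$ be a simply connected semisimple group acting transitively on $F$, with Lie algebra $\mathfrak g$. Fix a closed subdisk $\Delta'\subset\Delta$, and let $\theta\colon\Delta\to\mathfrak g$ be a smooth function supported in $\Delta'$. We view $\theta(t)$ as a holomorphic vector field on $F$.

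Define an almost complex structure $J_\theta$ on $S$ as follows. Outside $q^{-1}(\Delta')$, it is the given one. Over $\Delta$, its vectors of type $(0,1)$ are spanned by
\begin{equation}\label{J_e}
T^{0,1}F\qquad\text{and}\qquad\partial_{\bar t}+\theta(t).
\end{equation}
This distribution is involutive, because each $\theta(t)$ is holomorphic and the base has dimension one. So $J_\theta$ is integrable. Let $S_\theta$ be the resulting complex manifold. The map $q\colon S_\theta\to\P^1$ is holomorphic and has the same fibers as before.

Over $\Delta$, the line bundle $A$ is pulled back from $F$, where it is $G$-linearized. Hence $\theta$ lifts to its total space, and (\ref{J_e}) makes $A$ a holomorphic line bundle on $S_\theta$. Fix a Hermitian metric on $A$ with positive curvature on $S$. If $\theta$ is $C^\infty$-small, the curvature of this metric is still positive on $S_{s\theta}$ for all $s\in[0,1]$. Thus $S_\theta$ is projective, $A$ is ample on it, and it has the same GW invariants as $S$.

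\medskip\noindent
\textbf{Step 2: for generic $\theta$, every section is unobstructed.}
Over $\Delta$, a holomorphic section $v$ of $S_\theta$ is a solution of
$$
\partial_{\bar t}v=\theta(t)(v).
$$
The linearization of the section equation in $v$ is the Dolbeault operator of the normal bundle $N_v$. The linearization in $\theta$ sends $\dot\theta$ to $-\dot\theta(t)(v(t))\,d\bar t$.

Suppose $\alpha\in H^0(\P^1,N_v^*\otimes K_{\P^1})=H^1(N_v)^*$ annihilates all of the latter forms. Since $\mathfrak g\to T_yF$ is onto for every $y\in F$, the section $\alpha$ vanishes on the interior of $\Delta'$, and so $\alpha=0$. The total linearization is therefore surjective at every solution.

The Sard--Smale argument of \cite[Ch.~3]{MS} now gives a residual set of $\theta$ for which $H^1(N_v)=0$ for all holomorphic sections $v$ of $S_\theta$. We fix a small $\theta$ in this set and replace $S$ by $S_\theta$.

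\medskip\noindent
\textbf{Step 3: curves of least degree.}
A genus $0$ stable map $u$ in a section class consists of one section $v$, together with trees mapped into fibers. Let $\M^\circ_\sigma\subset\M_{0,m}(S,\sigma)$ be the open substack where no nonconstant component lies in a special fiber.

For $u\in\M^\circ_\sigma$, the bundle $u^*T_S$ is globally generated on the trees, because $T_S|_F$ is an extension of $\cO_F$ by $T_F$. On the section, it is $\cO(2)\oplus N_v$. Hence $H^1(u^*T_S)=0$. It follows that $\M^\circ_\sigma$ is smooth of the expected dimension, and that the maps with reducible domain form a divisor in it.

Choose a very general point $\mathbf x=(x_1,\ldots,x_m)\in S^m$, with no $x_i$ in a special fiber. Let $M_\sigma\subset\M_{0,m}(S,\sigma)$ be the fiber of the evaluation map over $\mathbf x$. By generic smoothness, $M_\sigma\cap\M^\circ_\sigma$ is empty or smooth of dimension $e(\sigma)$, and the maps with irreducible domain are dense in it.

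Some $M_\sigma$ is nonempty. Indeed, $q$ has a section by \cite{GHS}, and this section can be joined to each $x_i$ by a rational curve in a fiber. Let $\mu$ be the least value of $A\cdot\sigma$ with $M_\sigma\neq\emptyset$. Then (a) holds.

Suppose $A\cdot\sigma=\mu$ and $u\in M_\sigma$. The trees of $u$ in special fibers carry no marked points. If there were one, deleting it would give a stable map of smaller degree through $\mathbf x$. Therefore $M_\sigma\subset\M^\circ_\sigma$. So $M_\sigma$ is smooth and proper, its virtual class is its fundamental class, and its general points are sections. By Lemma~\ref{incidence_lm}, applied to a multiple of $A$, we have $N_\sigma>0$ whenever $M_\sigma\neq\emptyset$. This proves (b) and (c).
\end{proof}

\begin{example}
Let $S$ be the Hirzebruch surface $\mathbb F_a$ with $a\geq3$, and let $m=1$. Before the perturbation, the stable map of least degree through a general point, among those in section classes, is the union of the negative section and a fiber. For its class $\sigma$ we have $e(\sigma)=2-a<0$, so it contributes nothing. Step 2 replaces $\mathbb F_a$ by $\mathbb F_0$ or $\mathbb F_1$, where the curves of least degree are unobstructed.
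\end{example}

\subsection{Proof of Theorem~\ref{GHS_th}}

In case (1), put $m=1$ and keep the given class $b$. In case (2), put $m=2$ and let $b$ be a class of least degree among connected rational curves through two very general points of $B$. Choose a very general $\mathbf y\in B^m$, and let $M\subset\M_{0,m}(B,b)$ be the fiber over $\mathbf y$.

In both cases, $M$ is nonempty of the expected dimension $d$, and the general point of each component is a free immersion $\P^1\to B$ that is birational onto its image. In case (1), this is Lemma~\ref{minimal_lm}. In case (2), $\M_{0,2}(B,b)$ is smooth and its reducible curves form a divisor, since $T_B$ is globally generated. Thus general points of $M$ are irreducible, and they are birational onto their images by minimality. They are very free, and hence immersed by \cite[II.3.14]{K1} if $\dim B\geq2$. If $B=\P^1$, they are isomorphisms.

\medskip\noindent
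\textbf{Step 1: restriction to a curve in the base.}
Let $U\subset\M_{0,0}(B,b)$ be the smooth open subset of free immersions $\nu\colon\P^1\to B$ that are birational onto their images. Let $\cC\to U$ be the universal curve, and put $\cS=\cC\times_BX$. Freeness says that $\cC\to B$ is smooth. Hence $\cS\to X$ is smooth, and $\cS$ is a smooth scheme.

After replacing $U$ by a dense open subset, $\cS\to U$ is a smooth projective family. Since $\mathbf y$ is very general, the general points of $M$ still lie over $U$. The fiber of the family over $\nu$ is
$$
S_\nu=\P^1\times_BX\lra\P^1 .
$$
For $\nu$ passing through $\mathbf y$, its general fiber is the general fiber of $\pi$.

For $\beta$ with $\pi_*\beta=b$, composition with $\pi$ and stabilization give a map $\rho\colon\M_{0,l}(X,\beta)\to\M_{0,0}(B,b)$. The points of $\rho^{-1}(U)$ are exactly the stable maps to the fibers $S_\nu$ whose class is a section class with image $\beta$.

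This identification respects the obstruction theories. The bundle $T_{\cS/X}$ is pulled back from $T_{\cC/B}$, whose restriction to the curve $\nu$ is
$$
\ker\big(H^0(N_\nu)\otimes\cO\lra N_\nu\big)\cong\cO(-1)^{\oplus\deg N_\nu}.
$$
So $T_{\cS/X}$ has no cohomology on a genus $0$ curve in a section class. Consequently $R\Gamma(u^*T_{\cS})\to R\Gamma(u^*T_X)$ is an isomorphism, and the two moduli stacks and their virtual classes agree. By base change for virtual classes \cite[Prop.~7.2]{BF}, the refined restriction to $\nu\in U$ is
\begin{equation}\label{restrict_e}
\nu^![\M_{0,l}(X,\beta)]^{\vir}=\sum_{\sigma\mapsto\beta}[\M_{0,l}(S_\nu,\sigma)]^{\vir},
\end{equation}
where $\sigma$ runs over the section classes of $S_\nu$ with image $\beta$.

\medskip\noindent
\textbf{Step 2: reduction to finitely many curves.}
Let $H$ be very ample on $B$, and let $\Gamma_1,\ldots,\Gamma_d\subset B$ be general linear sections of codimension $2$. (If $B=\P^1$, then $d=0$.) Consider the maps in $\M_{0,m+d}(B,b)$ that send the marked points to $y_1,\ldots,y_m$ and into $\Gamma_1,\ldots,\Gamma_d$.

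By Kleiman's transversality theorem, these maps form a finite set, are cut out transversally, have smooth domains, and lie over $U$. The set is nonempty by Lemma~\ref{incidence_lm}. Let $\nu_1,\ldots,\nu_s$ be its elements.

Let $A$ be ample on $X$. Its pullback to $S_{\nu_j}$ is ample, since $S_{\nu_j}\to X$ is finite. For a section class $\sigma$ of $S_{\nu_j}$ with image $\beta$,
$$
c_1(S_{\nu_j})\cdot\sigma=c_1(X)\cdot\beta-c_1(B)\cdot b+2 .
$$
Hence $e=e(\sigma)$ depends only on $\beta$. For $e\geq0$, we claim that
\begin{equation}\label{sum_e}
\big\langle\underbrace{\pt,\ldots,\pt}_m,\underbrace{\pi^*H^2,\ldots,\pi^*H^2}_d,\underbrace{A^2,\ldots,A^2}_e\big\rangle^X_\beta
=\sum_{j=1}^s\ \sum_{\sigma\mapsto\beta}N_\sigma(S_{\nu_j}).
\end{equation}

To see this, represent the first $m$ insertions by points $x_i\in\pi^{-1}(y_i)$, and the next $d$ by the classes $\pi^*[\Gamma_i]$. The left side then localizes over $\nu_1,\ldots,\nu_s$. By transversality, near the marked points of $\nu_j$ the preimages of $y_i$ and $\Gamma_i$ in $\cC$ are sections of $\cC\to U$ over submanifolds of $U$. These submanifolds meet transversally in the single point $\nu_j$.

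By (\ref{restrict_e}), the contribution of $\nu_j$ is therefore an invariant of $S_{\nu_j}$. Its insertions are $m$ points, $d$ copies of the class of a fiber of $S_{\nu_j}\to\P^1$, and $e$ copies of $A^2$. The divisor axiom removes the fiber classes, each with a factor $1$. This gives (\ref{sum_e}).

\medskip\noindent
\textbf{Step 3: positivity.}
Let $\mu_j$ be the integer given by Proposition~\ref{sections_pr} for $S_{\nu_j}$. Choose $j$ with $\mu_j$ smallest, and a section class $\sigma$ of $S_{\nu_j}$ with $A\cdot\sigma=\mu_j$ and $N_\sigma>0$. Let $\beta$ be its image in $X$.

Every class on the right side of (\ref{sum_e}) has degree $\mu_j$, and $\mu_j\leq\mu_{j'}$ for all $j'$. So every term is nonnegative by parts (a) and (b) of the proposition. One term is positive, and the theorem follows.\qed

\section{Blowups and relative invariants}\label{blowup_s}

Theorem~\ref{GHS_th} requires a morphism, while the fibrations we meet are defined only on an open set. This section bridges the gap.

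\begin{definition}
Let $F\subset X$ be a smooth closed subvariety. The point invariants of $X$ are \textbf{concentrated on $F$} if
$$
\big\langle\tau_a(\pt),\tau_{a_1}(\gamma_1),\ldots,\tau_{a_l}(\gamma_l)\big\rangle^X_\beta=0
$$
whenever $\beta$ is not in the image of $H_2(F,\Z)$, and whenever $\gamma_i|_F=0$ for some $i$.
\end{definition}

\begin{proposition}\label{blowup_pr}
Let $Z\subset X$ be a smooth subvariety of codimension $r\geq2$, disjoint from $F$, and let $p\colon\wt X\to X$ be the blowup along $Z$. If the point invariants of $X$ are concentrated on $F$, then so are those of $\wt X$.
\end{proposition}

Let $E$ be the exceptional divisor and $i\colon Z\to X$ the inclusion. Put $P=\P(N_{Z/X}\oplus\cO)$, with zero section $s\colon Z\to P$ and with $E$ as its divisor at infinity. We apply the degeneration formula \cite{LR,Li} to the deformation of $X$ to $\wt X\cup_EP$.

In genus $0$, this formula is a sum over trees. Each vertex carries a connected relative invariant of $(\wt X,E)$ or of $(P,E)$. Each edge joins vertices of opposite types, and carries a contact order $c$, a factor $c$, and the class of the diagonal of $E$.

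Let $V=\bigoplus_{c\geq1}H^*(E)$ be the space of relative insertions, the index $c$ being the contact order. For $\delta\in H^*(Z)$ and $a\geq0$, define $\Phi_a(\delta)\in V$ to have $c$-th component
$$
\Phi_a(\delta)_c=c\,(\ev_E)_*\Big(\psi_1^a\,\ev_1^*(s_*\delta)\cap[\M_c]^{\vir}\Big).
$$
Here $\M_c$ is the space of genus $0$ relative maps to $(P,E)$ in $c$ times the class of a line in a fiber of $P\to Z$. These maps have one interior marked point and one point of contact, of order $c$.

\begin{lemma}\label{span_lm}
The elements $\Phi_a(\delta)$ span $V$.
\end{lemma}

\begin{proof}
The stack $\M_c$ fibers over $Z$, with relative virtual dimension $rc+r-1$. Thus $\Phi_a(\delta)=\delta\cdot\Phi_a(1)$, and $\Phi_a(1)_c$ has complex degree $j=a-r(c-1)$. In particular, it vanishes for $j<0$.

Suppose $0\leq j\leq r-1$, and let $h$ be the hyperplane class of a fiber $\P^{r-1}$ of $E\to Z$. The restriction of $\Phi_a(1)_c$ to that fiber is $h^j$, multiplied by $c$ and by the relative invariant
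$$
\big\langle\tau_a(\pt)\,\big|\,(c,h^{r-1-j})\big\rangle^{(\P^r,\P^{r-1})}
$$
of genus $0$ and degree $c$. These invariants are nonzero by \cite[Thm~7.1]{HLR}.

By the Leray--Hirsch theorem, the classes $\Phi_a(1)_c$ with $r(c-1)\leq a<rc$ form a basis of $H^*(E)$ over $H^*(Z)$. For these values of $a$, the components of $\Phi_a(1)$ with index greater than $c$ vanish. The lemma follows by induction on $c$.
\end{proof}

Let $\varpi$ denote a list consisting of one insertion $\tau_a(\pt)$ and of descendants of classes pulled back from $X$. For $\beta\in H_2(X,\Z)$ and $\ell\geq0$, the connected genus $0$ relative invariants of $(\wt X,E)$ define a multilinear form
$$
R_\beta(\varpi\,|\,\cdot\,)\colon V^{\otimes\ell}\lra\Q .
$$
On insertions of contact orders $c_1,\ldots,c_\ell$, it is the invariant in the unique class $\wt\beta$ with $p_*\wt\beta=\beta$ and $E\cdot\wt\beta=\sum c_j$.

\begin{lemma}\label{relative_lm}
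Under the hypothesis of Proposition~\ref{blowup_pr}, these forms vanish for all $\ell\geq1$.
\end{lemma}

\begin{proof}
Fix an ample class $A$ on $X$. We use induction on the triple $(A\cdot\beta,|\varpi|,\ell)$, ordered lexicographically. Since $Z\cap F=\emptyset$, the hypothesis gives
\begin{equation}\label{zero_e}
\big\langle\varpi,\tau_{a_1}(i_*\delta_1),\ldots,\tau_{a_\ell}(i_*\delta_\ell)\big\rangle^X_\beta=0 .
\end{equation}
Apply the degeneration formula, placing the point on $\wt X$ and the classes $i_*\delta_j$ on the zero section of $P$.

The vertex $v_0$ carrying the point has at least one edge, because $\ell\geq1$. By induction, it contributes zero unless it has $A$-degree $A\cdot\beta$ and carries all of $\varpi$. Assume that it does. Then every other vertex has a class that is contracted in $X$.

None of these other vertices lies on $\wt X$. Indeed, such a vertex has an edge, so its class meets $E$ positively, whereas an effective class contracted by $p$ does not. Hence all other vertices are leaves on $P$, in fiber classes.

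A leaf of contact order $c$ with no interior marked point has relative virtual dimension $rc+r-2$ over $Z$. This exceeds the relative dimension $r-1$ of $E\to Z$, so the leaf contributes zero. Each leaf therefore carries at least one of the last $\ell$ marked points. Trees with fewer than $\ell$ leaves contribute zero by induction. In the remaining trees each leaf carries exactly one marked point, and (\ref{zero_e}) becomes
$$
R_\beta\big(\varpi\,\big|\,\Phi_{a_1}(\delta_1),\ldots,\Phi_{a_\ell}(\delta_\ell)\big)=0 .
$$
Lemma~\ref{span_lm} completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{blowup_pr}]
Apply the same degeneration to $\langle\varpi\rangle^X_\beta$. By Lemma~\ref{relative_lm}, the vertex carrying the point has no edges. Hence
$$
\langle\varpi\rangle^X_\beta=R_\beta(\varpi\,|\,\emptyset).
$$

Now degenerate $\wt X$ to $\wt X\cup_E\P(N_{E/\wt X}\oplus\cO)$. Every class on $\wt X$ is the sum of a class pulled back from $X$ and a class pushed forward from $E$. Place the classes of the second kind on the new component. Again, the vertex carrying the point has no edges.

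So a point invariant of $\wt X$ in a class $\wt\beta$ vanishes if $E\cdot\wt\beta\neq0$, or if one of its insertions is pushed forward from $E$. If $E\cdot\wt\beta=0$ and all insertions are pulled back from $X$, then
$$
\langle\varpi\rangle^{\wt X}_{\wt\beta}=R_{p_*\wt\beta}(\varpi\,|\,\emptyset)=\langle\varpi\rangle^X_{p_*\wt\beta}.
$$

If $E\cdot\wt\beta=0$ and $p_*\wt\beta$ comes from $F$, then so does $\wt\beta$. Classes pushed forward from $E$ restrict to zero on $F$, so an insertion restricts to zero on $F$ exactly when its pulled-back part does. The proposition follows.
\end{proof}

\section{Proofs of the main results}\label{proofs_s}

The two preceding sections combine to characterize MRC fibrations with homogeneous fibers in terms of GW invariants.

\begin{proposition}\label{criterion_pr}
Let $X^\circ\to B^\circ$ be a fibration of a smooth projective variety $X$ whose general fiber $F$ is rational homogeneous of positive dimension. It is the MRC fibration if and only if the point invariants of $X$ are concentrated on $F$.
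\end{proposition}

\begin{proof}
Suppose it is the MRC fibration. Then every genus $0$ stable map through a very general point lies in the fiber through that point. The normal bundle of this fiber is trivial, so it contributes no obstruction in genus $0$. Therefore
\begin{equation}\label{fiber_e}
\big\langle\tau_a(\pt),\tau_{a_1}(\gamma_1),\ldots\big\rangle^X_\beta
=\sum_{\beta'\mapsto\beta}\big\langle\tau_a(\pt),\tau_{a_1}(\gamma_1|_F),\ldots\big\rangle^F_{\beta'},
\end{equation}
and the invariants are concentrated on $F$.

Conversely, assume that they are concentrated on $F$. Shrink $B^\circ$ so that it is an open subset of a smooth projective variety $B$. By Hironaka's theorem, there is a sequence of blowups along smooth centers disjoint from $X^\circ$ that turns $X\dashrightarrow B$ into a morphism $\pi\colon\wt X\to B$. Its general fiber is $F$. By Proposition~\ref{blowup_pr}, the point invariants of $\wt X$ are concentrated on $F$, so they vanish in every class $\beta$ with $\pi_*\beta\neq0$. By Theorem~\ref{GHS_th}(1), $B$ is not uniruled.
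\end{proof}

\begin{proof}[Proof of Theorem~\ref{MRC_th}]
Identify the homology and the GW invariants of $X$ and $Y$. Let $F_Y\cong\P^k$ be a general MRC fiber of $Y$, and let $f$ be the class of a line in it. Then $c_1\cdot f=k+1$. By (\ref{fiber_e}), the point invariants are concentrated on $F_Y$, and
\begin{equation}\label{line_e}
\langle\tau_{k-1}(\pt)\rangle_f=1,\qquad
\langle\pt,\gamma\rangle_f=\int_{F_Y}\gamma\quad\text{for all }\gamma\in H^{2k}.
\end{equation}

By the first identity, every point of $X$ lies on a connected rational curve of class $f$. In particular, $X$ is uniruled. Let $\beta$ be a minimal class on $X$ for an ample class $A$. By Lemma~\ref{minimal_lm}(2), it has a nonzero point invariant, so $\beta$ is a positive integer multiple of $f$. Minimality gives $A\cdot\beta\leq A\cdot f$, and hence $\beta=f$.

By Lemma~\ref{minimal_lm}(3), $X$ has a fibration with general fiber $F_X\cong\P^k$. The stable maps of class $f$ through a very general point are the lines through that point in its fiber. Computing $\langle\pt,\gamma\rangle_f$ on $X$ therefore gives $\int_{F_X}\gamma$. Comparing with (\ref{line_e}), we obtain
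$$
[F_X]=[F_Y]\in H_{2k}(X,\Q).
$$

The class $A$ restricts to a nonzero multiple of the hyperplane class on both $F_X$ and $F_Y$, because $A\cdot f\neq0$. So a homogeneous class $\gamma$ restricts to zero on $F_X$ if and only if $\int_{F_X}\gamma A^j=0$ for all $j$, and the same criterion holds for $F_Y$. Thus the two restriction maps have the same kernel. The images of $H_2(F_X,\Z)$ and $H_2(F_Y,\Z)$ are both $\Z f$.

It follows that the point invariants of $X$ are concentrated on $F_X$. By Proposition~\ref{criterion_pr}, $F_X$ is the general MRC fiber of $X$. The last statement of the theorem is the case $k=1$, since a smooth rationally connected curve is isomorphic to $\P^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{RC_cr}]
Let $Y$ be symplectically deformation equivalent to $X$.

Suppose first that $B$ is rational homogeneous. By Theorem~\ref{GHS_th}(2), $Y$ has a nonzero invariant with two point insertions. So any two points of $Y$ lie on a connected chain of rational curves, and $Y$ is rationally connected by \cite[IV.3.10]{K1}.

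Now suppose that $b_2(X)=2$ and that $Y$ is not rationally connected. Let $L\subset Y$ be the closure of the preimage of a prime divisor in the base of the MRC fibration. Then $[L]\neq0$, and $L$ is disjoint from a very general fiber. Hence $L\cdot\beta=0$ for every class $\beta$ with a nonzero point invariant. Since $b_2=2$, all such classes lie on one line in $H_2(X,\Q)$.

Let $F$ be a general fiber of $\pi$. A connected curve that is contracted by $\pi$ and meets $F$ lies in $F$. So (\ref{fiber_e}) holds for every class $\beta$ contracted by $\pi$. Take $\beta$ to be the image of a minimal class of $F$, for the restriction of an ample class of $X$. Every effective class of $F$ with image $\beta$ has the same degree, so Lemma~\ref{minimal_lm}(2) shows that $\beta$ has a positive point invariant.

The line above is therefore spanned by a class contracted by $\pi$. By (\ref{fiber_e}), the point invariants of $X$ are concentrated on $F$. Proposition~\ref{criterion_pr} then says that $\pi$ is the MRC fibration of $X$. This is impossible, because $X$ is rationally connected and $\dim B>0$.
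\end{proof}

\begin{remark}
Two things are missing for a proof of $(\star)$ along these lines. The first is Proposition~\ref{sections_pr} for an arbitrary rationally connected fiber. Homogeneity was used there both to move the sections and to make the vertical trees unobstructed. The second is a replacement for Lemma~\ref{minimal_lm}(3), which recovers the fibration of $X$ from the point invariants. Proposition~\ref{blowup_pr} holds for every fiber.
\end{remark}

\end{document}
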